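\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H^{s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Symmetrization for fractional elliptic problems:\\ a proof by projection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mass concentration comparison between the solution $u$ of the
Dirichlet problem for $(-\Delta)^su=f$, $0<s<1$, and the solution $v$ of the symmetrized
problem. We project $u$ in $L^2$ onto the closed convex hull of the rearrangements of $v$, and
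show that moving the remainder from $u$ to $v$ does not raise the total energy. The remainder
must therefore vanish. The only symmetrization tools are the classical inequalities of
Hardy--Littlewood and Riesz. Neither the datum nor the solutions are approximated.
\end{abstract}

\section{Introduction}

This note is concerned with the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^su=f&\text{in }\Omega,\\
u=0&\text{on }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $s\in(0,1)$ and $\Omega\subset\R^N$, $N\ge1$, is open and bounded, and with its symmetrized
version
\begin{equation}\label{Psym}
\begin{cases}
(-\Delta)^sv=f^\#&\text{in }\Omega^\#,\\
v=0&\text{on }\R^N\setminus\Omega^\#.
\end{cases}
\end{equation}
Here $\Omega^\#$ is the centered ball with the volume of $\Omega$, and $f^\#$ is the Schwarz
rearrangement of $f$. For the Laplacian, Talenti's theorem \cite{Ta} gives $u^\#\le v$ pointwise.
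Ferone and Volzone \cite{FV} showed by examples that this can fail for every $s\in(0,1)$. Their
main theorem \cite[Theorem 3.1]{FV} is the integrated estimate
\begin{equation}\label{conc}
\int_{B_r}u^\#\,dx\le\int_{B_r}v\,dx\qquad\text{for every }r>0,
\end{equation}
written $u^\#\prec v$.

Three routes to estimates of this kind are available. The first applies Steiner symmetrization to
the Caffarelli--Silvestre extension, see \cite{dBV,VV,SVV}. The second, introduced in \cite{FV},
tests the equation with truncations of $u$ and derives an inequality on each level set. In
\cite{FV} this inequality is extended across the flat zones of $u^\#$ and then converted, through
hypergeometric identities, into one for the fractional Laplacian in $\R^{N+2}$. Ferone,
Piscitelli and Volzone \cite{FPV} removed the special functions and covered general kernels. They
use a nonlocal coarea formula, the monotonicity of two auxiliary convolutions and an argument by
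contradiction. The third route estimates iterated convolutions. Ba\~nuelos and
M\'endez-Hern\'andez \cite{BM} apply the Brascamp--Lieb--Luttinger inequality to killed L\'evy
processes, and Galiano \cite{Ga} iterates the equation when the kernel is integrable. To reach
\eqref{conc} in this way one discretizes time or regularizes the operator, and then shows that the
approximate solutions converge.

Our proof imitates the variational proof of the ordinary comparison principle. There one subtracts
the excess $(u-v)^+$ from $u$ and adds it to $v$. The total energy does not increase, so the
excess is zero by uniqueness of minimizers. Now $(u-v)^+$ is what is left of $u$ after projecting
it in $L^2$ onto the convex set $\{z\le v\}$. We project instead onto the closed convex hull of
the rearrangements of $v$, and call $\psi$ what is left. The Dirichlet form $\E$ of $(-\Delta)^s$
then satisfies
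\begin{equation}\label{intro}
\E(u-\psi)+\E(v^\#+\psi^\#)\le\E(u)+\E(v).
\end{equation}
This takes a few lines to prove, and it gives $\psi=0$, hence \eqref{conc}.

As regards simplicity, there are no level sets, flat zones, regularity results, iterations or
approximating problems. Each equation is tested once, and the only limit is a monotone convergence
in \eqref{intro}. Data that change sign need no separate treatment, and the radial monotonicity of
$v$ is part of the conclusion.

Several ingredients come from earlier work. The closest to our argument is the two-function
P\'olya--Szeg\H o inequality of Brock, Chiacchio, A.~Ferone and Mercaldo \cite{BCFM} for the
Laplacian, which combines the Riesz inequality with equality in the Hardy--Littlewood inequality.
Inequality \eqref{mixed} below is a nonlocal version of theirs, with one function allowed to range
in a convex hull. The convex hull of a class of rearrangements was studied in \cite{Ry,ALT}.
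Comparing the energy of a function with that of its projection is the idea behind the invariance
criteria of Brezis \cite{Br} and Ouhabaz \cite{Ou}. Reduction to integrable kernels is the usual
way to prove the fractional P\'olya--Szeg\H o inequality \cite{AL}, and uniqueness of minimizers
is used in \cite{FPV} to show that $v=v^\#$. What we have not found in the literature is
inequality \eqref{intro}, or the use of the projection to prove \eqref{conc}.

Section \ref{prelim} fixes the notation and states the textbook facts we use. The results are
stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{ext} deals with
integrable data and with other operators.

\section{Preliminaries and notation}\label{prelim}

Functions are real valued and are extended by zero outside their domain. Integrals with no
indicated domain are over $\R^N$. We write $B_r$ for the centered ball of radius $r$, and
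$\omega_N=|B_1|$.

\subsection{Rearrangements and mass concentration}

The decreasing rearrangement and the Schwarz rearrangement of $g$ are
\[
g^*(\sigma)=\inf\{t\ge0:|\{|g|>t\}|\le\sigma\},\qquad g^\#(x)=g^*(\omega_N|x|^N).
\]
The functions $|g|$, $g^*$, $g^\#$ are equimeasurable, so they have the same $L^p$ norms. If $g$
vanishes outside $\Omega$, then $g^\#$ vanishes outside $\Omega^\#$. We write $g\prec h$ if
$\int_{B_r}g^\#\le\int_{B_r}h^\#$ for all $r>0$.

We need three classical facts. The first is the \emph{Hardy--Littlewood inequality}
\cite[Theorem 3.4]{LL},
\begin{equation}\label{HL}
\int|gh|\le\int g^\#h^\#.
\end{equation}
The second is that \emph{this bound is attained}: given $g\in L^2(\Omega)$ and
$h\in L^2(\Omega^\#)$, there is $z\in L^2(\Omega)$ such that
\begin{equation}\label{att}
z^\#=h^\#\qquad\text{and}\qquad\int gz=\int g^\#h^\#.
\end{equation}
Indeed, $|g|=g^*\circ\tau$ a.e.\ for some measure preserving map $\tau:\Omega\to(0,|\Omega|)$
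\cite[Ch.~2, Theorem 7.5]{BS}. Take $z=h^*\circ\tau$ where $g\ge0$ and $z=-h^*\circ\tau$
elsewhere. The third is the \emph{Riesz inequality} \cite[Theorem 3.7]{LL}: for
$g,h\in L^2(\R^N)$ and $0\le W\in L^1(\R^N)$,
\begin{equation}\label{Riesz}
\iint W(x-y)g(x)h(y)\,dx\,dy\le\iint W^\#(x-y)g^\#(x)h^\#(y)\,dx\,dy.
\end{equation}
Signs are allowed because passing to $|g|,|h|$ can only increase the left side. By Young's
inequality, that side is a continuous bilinear form on $L^2(\R^N)$.

\subsection{Functional spaces and truncated energies}

Let $k(x)=\gamma(N,s)|x|^{-N-2s}$ be the kernel of $(-\Delta)^s$. The value of the constant
$\gamma(N,s)>0$ plays no role. Put
\[
\E(g,h)=\frac12\iint k(x-y)\big(g(x)-g(y)\big)\big(h(x)-h(y)\big)\,dx\,dy .
\]
The energy $\E(g)=\E(g,g)\in[0,\infty]$ is defined for every $g\in L^2(\R^N)$. It vanishes only
for $g=0$, the only constant in $L^2(\R^N)$. The energy space is
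\[
\Hs(\Omega)=\{g\in L^2(\Omega):\E(g)<\infty\},
\]
which for smooth $\Omega$ is the space used in \cite{FV}.

Define $\E_n$ in the same way from the kernel $k_n=\min\{k,n\}$. This kernel is integrable and
$k_n^\#=k_n$. With $m_n=\int k_n$, expanding the product gives
\begin{equation}\label{En}
\E_n(g,h)=m_n\int gh-\iint k_n(x-y)g(x)h(y)\,dx\,dy
\end{equation}
for $g,h\in L^2(\R^N)$. By \eqref{En} and \eqref{Riesz}, and by monotone convergence,
\begin{equation}\label{PS}
\E_n(g^\#)\le\E_n(g)\qquad\text{and}\qquad\lim_{n\to\infty}\E_n(g)=\E(g).
\end{equation}

\section{Main results and remarks}\label{results}

\begin{definition}
A weak solution of \eqref{P} is a function $u\in\Hs(\Omega)$ such that, for every
$\varphi\in\Hs(\Omega)$, the product $f\varphi$ is integrable and $\E(u,\varphi)=\int f\varphi$.
Weak solutions of \eqref{Psym} are defined likewise.
\end{definition}

\begin{theorem}\label{main}
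Let $N\ge1$, $s\in(0,1)$, let $\Omega\subset\R^N$ be open and bounded, and let $f\in L^p(\Omega)$
for some $p\ge1$. If $u$ and $v$ are weak solutions of \eqref{P} and \eqref{Psym}, then $v=v^\#$
and
\[
u^\#\prec v.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{FV}, where $\Omega$ is smooth, $p\ge2N/(N+2s)$ if $N\ge2$, and
$p>1$ if $N=1$. The exponent matters only for existence. By the Sobolev embedding and the
Lax--Milgram theorem, $u$ and $v$ exist if $N>2s$ and $p\ge2N/(N+2s)$, or if $N=1\le2s$ and $p>1$.
For $N=1$, $s<1/2$ and $p<2/(1+2s)$ there may be no solution of finite energy. Section \ref{L1}
gives the comparison in that case too.
\end{remark}

The theorem rests on the following inequality, in which no equation appears. For $v=0$ it reduces
to the fractional P\'olya--Szeg\H o inequality $\E(u^\#)\le\E(u)$.

\begin{proposition}\label{transfer}
For all $u\in L^2(\Omega)$ and $v\in L^2(\Omega^\#)$ there is $\psi\in L^2(\Omega)$ such that
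$u-\psi\prec v$ and
\begin{equation}\label{key}
\E(u-\psi)+\E(v^\#+\psi^\#)\le\E(u)+\E(v).
\end{equation}
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{proofs}

Steps 1 and 2 prove Proposition \ref{transfer}, and Step 3 deduces the theorem.

\medskip
\noindent$\bullet$ \textit{Step 1: The projection.}
\smallskip

\noindent Let $\mathcal R=\{z\in L^2(\Omega):z^\#=v^\#\}$, which is nonempty by \eqref{att}, and
let $\mathcal K$ be its closed convex hull in $L^2(\Omega)$. Let $w$ be the point of $\mathcal K$
nearest to $u$, and put $\psi=u-w$. Since $w\in\mathcal K$, an upper bound for a continuous linear
functional on $\mathcal R$ is also valid at $w$.

First, $w\prec v$. It suffices to consider balls $B_r\subset\Omega^\#$. By \eqref{att} there is
$g\in L^2(\Omega)$ with $g^\#=\chi_{B_r}$ and $\int gw=\int_{B_r}w^\#$. By \eqref{HL}, the bound
$\int gz\le\int_{B_r}v^\#$ holds for $z\in\mathcal R$. So it holds for $z=w$, as required.

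Next, the nearest point satisfies $\int(z-w)\psi\le0$ for all $z\in\mathcal K$. By \eqref{att} we
may choose $z\in\mathcal R$ with $\int z\psi=\int v^\#\psi^\#$. Hence
\begin{equation}\label{diag}
\int w\psi\ge\int v^\#\psi^\#.
\end{equation}

\medskip
\noindent$\bullet$ \textit{Step 2: The energy inequality.}
\smallskip

\noindent By \eqref{Riesz}, the bound
\[
\iint k_n(x-y)z(x)\psi(y)\,dx\,dy\le\iint k_n(x-y)v^\#(x)\psi^\#(y)\,dx\,dy
\]
holds for $z\in\mathcal R$, hence for $z=w$. Subtract it from $m_n$ times \eqref{diag}. In view of
\eqref{En}, the result is
\begin{equation}\label{mixed}
\E_n(w,\psi)\ge\E_n(v^\#,\psi^\#).
\end{equation}
Since $u=w+\psi$, it follows from \eqref{mixed} and \eqref{PS} that
\begin{align*}
\E_n(u)+\E_n(v)&=\E_n(w)+2\E_n(w,\psi)+\E_n(\psi)+\E_n(v)\\
&\ge\E_n(w)+2\E_n(v^\#,\psi^\#)+\E_n(\psi^\#)+\E_n(v^\#)\\
&=\E_n(w)+\E_n(v^\#+\psi^\#).
\end{align*}
Letting $n\to\infty$ gives \eqref{key}, and Proposition \ref{transfer} is proved.

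\medskip
\noindent$\bullet$ \textit{Step 3: The remainder vanishes.}
\smallskip

\noindent Now let $u$ and $v$ be the weak solutions, and put $\eta=v^\#+\psi^\#-v$. The right side
of \eqref{key} is finite, so $\psi\in\Hs(\Omega)$ and $\eta\in\Hs(\Omega^\#)$. Testing \eqref{P}
with $\psi$ and \eqref{Psym} with $\eta$, we find
\[
\E(u-\psi)=\E(u)-2\int f\psi+\E(\psi),\qquad
\E(v+\eta)=\E(v)+2\int f^\#\eta+\E(\eta).
\]
Thus \eqref{key} reads
\[
\E(\psi)+\E(\eta)\le2\left(\int f\psi+\int f^\#v-\int f^\#(\psi^\#+v^\#)\right).
\]
By \eqref{HL}, $\int f\psi\le\int f^\#\psi^\#$ and $\int f^\#v\le\int f^\#v^\#$, so the right side
is nonpositive. Hence $\psi=0$ and $\eta=0$. This means that $u=w\prec v$ and $v=v^\#$. \qed

\section{Extensions and remarks}\label{ext}

\subsection{Integrable data}\label{L1}

For $f\in L^2(\Omega)$ let $S_\Omega f$ be the weak solution of \eqref{P}. The function
$T=S_{\Omega^\#}1$ is bounded, being a multiple of $(R^2-|x|^2)_+^s$ with $R$ the radius of
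$\Omega^\#$ \cite{Ge}. By Theorem \ref{main},
\[
\|S_\Omega f\|_{L^1}\le\int v=\E(T,v)=\int f^\#T\le\|T\|_{L^\infty}\|f\|_{L^1}.
\]
So $S_\Omega$ has a unique continuous extension to $L^1(\Omega)$, which defines the solution of
\eqref{P} for integrable data. The same is true of $S_{\Omega^\#}$. Rearrangement is a contraction
in $L^1$ \cite[Theorem 3.5]{LL}, and therefore, by density,
\[
(S_\Omega f)^\#\prec S_{\Omega^\#}f^\#\qquad\text{for every }f\in L^1(\Omega).
\]

\subsection{Other kernels and a zero-order term}

Let $c\ge0$ be a constant, and let $J\ge0$ be an even measurable function, not a.e.\ zero, with
$\int\min\{1,|x|^2\}J(x)\,dx<\infty$. Write $L_J$ for the operator whose form is $\E$ with $J$ in
place of $k$. Then Theorem \ref{main} holds for the weak solutions of
\[
L_Ju+cu=f\ \text{ in }\Omega,\qquad L_{J^\#}v+cv=f^\#\ \text{ in }\Omega^\#,
\]
with zero exterior values. The case $J=k$ is discussed in \cite[Section 6]{FV}, and a more general
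statement, for $f\in L^2(\Omega)$, is the main result of \cite{FPV}.

The proof is the one above, with $c\int gh$ added to all the forms. In \eqref{En} use the kernel
$\min\{J,n\}$ for functions on $\Omega$, and its rearrangement $\min\{J^\#,n\}$ for functions on
$\Omega^\#$. These kernels have the same finite integral $m_n$, so both forms have the coefficient
$m_n+c$, and \eqref{Riesz} gives \eqref{PS} and \eqref{mixed} as before. Finally, a function in
$L^2(\R^N)$ with zero energy is invariant under some nonzero translation, and hence vanishes. This
is all that Step 3 requires.

\noindent\textit{Mathematics Subject Classification.} 35R11, 35B45, 35B51.

\noindent\textit{Keywords and phrases.} Mass concentration, fractional Laplacian, rearrangements,
projection onto convex sets.

\end{document}
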